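# Short proofs of the Astorg–Bianchi theorems on polynomial skew products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astorg and Bianchi described the bifurcation locus and current of quadratic skew products at infinity, classified the escape components with access to infinity, and proved that stability preserves hyperbolicity. We give short proofs of these results. The first follows by writing down a potential of the current, the second from Rouché's theorem, and the third from Harnack's inequality.

## 1. Results

A *polynomial skew product* of degree $d\ge2$ is a polynomial map $f(z,w)=(p(z),q_z(w))$ that extends to an endomorphism of $\mathbb P^2$ of degree $d$. Write $f^n(z,w)=(p^n(z),Q_z^n(w))$. Let $\mu_p$ be the equilibrium measure of $p$, whose support is the Julia set $J_p$. Let $J_f$ be the support of the equilibrium measure of $f$.

The map $f$ is *hyperbolic* if it is uniformly expanding on $J_f$. It is *vertically expanding* if $|(Q^n_z)'(w)|\ge\kappa\rho^n$ on $J_f$ for all $n$, with $\kappa>0$ and $\rho>1$.

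In a holomorphic family $(f_\lambda)$, let $L(\lambda)$ be the sum of the Lyapunov exponents. Following [BBD], the *bifurcation locus* is $\mathrm{Bif}=\operatorname{supp}dd^cL$. The components of its complement are the *stable components*, and the family is *stable* if $dd^cL=0$.

**The quadratic family.** Fix a quadratic polynomial $p$. Let $V\simeq\mathbb C^3$ be the space of polynomials $\lambda(z)=az^2+bz+c$, and put
$$f_\lambda(z,w)=(p(z),\,w^2+\lambda(z)).$$
Compactify $V$ as $\mathbb P^3=V\cup\mathbb P^2_\infty$, and set
$$E_z=\{[\lambda]\in\mathbb P^2_\infty:\lambda(z)=0\},\qquad E=\bigcup_{z\in J_p}E_z.$$

We use the convention $dd^c\log|h|=[h=0]$. As in [AB, §4.2], the bifurcation current of this family is taken to have mass one. With our convention this means $T_{\rm bif}=2\,dd^cL$, as the proof will show.

**Theorem A.** *The accumulation set of $\mathrm{Bif}$ on $\mathbb P^2_\infty$ is $E$. The current $T_{\rm bif}$ extends to a positive closed current $\hat T_{\rm bif}$ on $\mathbb P^3$ with no mass on $\mathbb P^2_\infty$, and*
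$$\hat T_{\rm bif}\wedge[\mathbb P^2_\infty]=\int_{J_p}[E_z]\,d\mu_p(z).$$

Let $\mathcal D$ be the set of $\lambda\in V$ for which $(z,0)$ escapes to infinity for every $z\in J_p$. Let $\mathcal D'$ be the set of points that can be joined to $\mathbb P^2_\infty\setminus E$ by a path in $\mathcal D$. Let $\mathcal S_p$ be the set of functions $s$ from the bounded Fatou components of $p$ to $\{0,1,2\}$ with $\sum_Us(U)\le2$.

**Theorem B.**

1. *Consider a stable family of polynomial skew products of any degree over a connected manifold. The base polynomial may vary. If one member is hyperbolic (respectively, vertically expanding), then all members are.*
2. *In the quadratic family, the components of $\mathcal D'$ are stable components. Their members are vertically expanding, and hyperbolic if $p$ is. They are in natural bijection with $\mathcal S_p$: near $\mathbb P^2_\infty\setminus E$, the number $s(U)$ counts the roots of $\lambda$ in $U$.*

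### Previous work

These are Theorems A and B of Astorg and Bianchi [AB]. An analogue of Theorem A for quadratic rational maps is due to Berteloot and Gauthier [BG].

The proof of Theorem A in [AB] first establishes the equidistribution of hypersurfaces of parameters having a cycle with prescribed multiplier. It then computes their traces at infinity in two-dimensional subfamilies, and passes to the limit using slices of horizontal currents and an energy argument. The proof of B(1) uses the higher-dimensional stability theory of [BBD]. The proof of B(2) constructs isotopies of Julia sets, determines their topology over boundaries of Fatou components, and computes linking numbers. It assumes that $J_p$ is locally connected.

Tapiero [T] extended the accumulation statement to all degrees, building on [AB]. He also studied escape components over $z^d$ through braids and iterated monodromy. I know of no other proof of the formula in Theorem A, or of Theorem B.

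### What is new

The contribution is the proofs.

- For Theorem A, one escape estimate gives a potential of $\hat T_{\rm bif}$ together with its values on $\mathbb P^2_\infty$. Both assertions follow from it.
- For B(2), the invariant of a component is a normalized count of zeros of $z\mapsto Q_z^n(0)$. No topology of $J_f$ is needed, and the local connectivity assumption disappears.
- For B(1), one-variable stability theory and Harnack's inequality give the expansion estimate directly. Critical points need not be marked.

The equidistribution theorem [AB, Theorem C] is a separate result, and it is neither used nor reproved here. No result of [AB] is used.

## 2. Background

Besides standard pluripotential theory [Dem], we use the following facts. We write psh for plurisubharmonic, and count critical points and preimages with multiplicity.

The Green function $G_\lambda=\lim d^{-n}\log^+\|f_\lambda^n\|$ is continuous and psh in $(\lambda,z,w)$, and $G_\lambda\circ f_\lambda=d\,G_\lambda$. Hence
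$$\Gamma(\lambda,z)=\sum_{q_{\lambda,z}'(\zeta)=0}G_\lambda(z,\zeta)$$
is continuous and psh. For $z\in J_{p_\lambda}$,
$$G_\lambda(z,w)=\lim d^{-n}\log^+|Q^n_{\lambda,z}(w)|=\log(1+|w|)+O(1),$$
uniformly in $(z,w)$ and locally uniformly in $\lambda$. The fibre Julia sets $J_z=\partial\{w:G(z,w)=0\}$ satisfy $q_z^{-1}(J_{p(z)})=J_z$.

From Jonsson [J] we take three results, which are also the starting point of [AB].

**(J1)** $L(\lambda)=L(p_\lambda)+\log d+\int\Gamma(\lambda,z)\,d\mu_{p_\lambda}(z)$, where $L(p_\lambda)$ is the Lyapunov exponent of the base.

**(J2)** $J_f$ is the closure of $\bigcup_{z\in J_p}\{z\}\times J_z$. It is also the closure of the repelling periodic points.

**(J3)** Let $\mathrm{PC}$ be the closure of $\{f^n(z,\zeta):n\ge1,\ z\in J_p,\ q_z'(\zeta)=0\}$. Then $f$ is vertically expanding if and only if $\mathrm{PC}\cap J_f=\emptyset$. It is hyperbolic if and only if it is vertically expanding and $p$ is hyperbolic.

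Of these, Theorem A needs only (J1). For B(1) we also use the classical one-variable theory [MSS, Ly, DeM].

**(S)** Let $(P_\lambda)$ be a holomorphic family of polynomials of fixed degree at least $2$ over a ball. The Lyapunov exponent $L(P_\lambda)=\log\deg P_\lambda+\sum_{P_\lambda'(\zeta)=0}G_{P_\lambda}(\zeta)$ is psh. Suppose it is pluriharmonic. Then the Julia sets move by a holomorphic motion that conjugates the dynamics, and hence transports the equilibrium measures. Moreover, if one $P_\lambda$ is hyperbolic, then all are.

The following observation is standard; compare [AB2, §2].

**Lemma 1.** *Let $\mu$ be a probability measure with compact support $J$. Let $u_z$, $z\in J$, be psh functions depending continuously on $z$ in $L^1_{\rm loc}$. If $\int u_z\,d\mu(z)$ is pluriharmonic, then so is every $u_z$.*

*Proof.* For a positive test form $\varphi$, the function $z\mapsto\langle dd^cu_z,\varphi\rangle$ is continuous, nonnegative and has integral zero. So it vanishes on $J$. ∎

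## 3. The escape estimate

Sections 3–5 concern the quadratic family. Write $J=J_p$ and $\mu=\mu_p$, and put
$$\|\lambda\|=\max_J|\lambda|,\qquad R=R(\lambda)=\max\big(2,\sqrt{2\|\lambda\|}\big).$$
The polynomials $w_n(\lambda,z)=Q^n_{\lambda,z}(0)$ satisfy
$$w_1=\lambda(z),\qquad w_{n+1}=w_n^2+\lambda(p^n(z)).$$
For $z\in J$ let $g(\lambda,z)=2G_\lambda(z,0)=\lim2^{1-n}\log^+|w_n|$. By (J1),
$$T_{\rm bif}=dd^c\int g(\lambda,z)\,d\mu(z).\tag{1}$$

The next lemma adapts the usual computation of the Green function of the Mandelbrot set.

**Lemma 2.** *Let $z\in J$.*

*(a) $g(\lambda,z)\le\log2+\log\max(|\lambda(z)|,R)$.*

*(b) If $|w_m|>R$, then $|w_n|>R$ and $|w_{n+1}-w_n^2|<\frac12|w_n|^2$ for all $n\ge m$. Moreover, $g(\cdot,z)$ is positive and pluriharmonic near $\lambda$.*

*(c) If $|\lambda(z)|>R$, then $\big|g(\lambda,z)-\log|\lambda(z)|\big|\le2\|\lambda\|/|\lambda(z)|^2$.*

*Proof.* We have $\|\lambda\|\le R^2/2$. So $r_n=2\max(|w_n|,R)$ satisfies $r_{n+1}\le r_n^2$, which gives (a).

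If $|w_n|>R$, then $w_{n+1}=w_n^2(1+\varepsilon_n)$ with $|\varepsilon_n|\le\|\lambda\|/|w_n|^2<\frac12$. Hence $|w_{n+1}|/2>(|w_n|/2)^2>|w_n|/2$. By induction this holds for all $n\ge m$, so $g>0$. Telescoping gives
$$g=2^{1-m}\log|w_m|+\sum_{n\ge m}2^{-n}\log|1+\varepsilon_n|.$$
Near $\lambda$ this is a uniformly convergent series of pluriharmonic functions, which proves (b). For (c), take $m=1$ and use $\big|\log|1+\varepsilon_n|\big|\le2|\varepsilon_n|\le2\|\lambda\|/|w_1|^2$. ∎

Thus $(z,0)$ escapes if and only if some $|w_m|$ exceeds $R$, and if and only if $g(\lambda,z)>0$. Since $g$ is continuous and $J$ is compact, $\mathcal D$ is open. By (1) and Lemma 2(b),
$$W:=\{\lambda:\min_J|\lambda|>R(\lambda)\}\ \subset\ \mathcal D\ \subset\ V\setminus\mathrm{Bif}.\tag{2}$$
Near a point of $\mathbb P^2_\infty\setminus E$, the ratio $\min_J|\lambda|/\|\lambda\|$ is bounded away from zero and $\|\lambda\|$ is large. Therefore
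$$\text{all }\lambda\in V\text{ close enough to a given point of }\mathbb P^2_\infty\setminus E\text{ lie in }W.\tag{3}$$

## 4. Proof of Theorem A

Use homogeneous coordinates $[\lambda:t]$ on $\mathbb P^3$, so that $\mathbb P^2_\infty=\{t=0\}$. For $z\in J$ define
$$h_z(\lambda,t)=\begin{cases}g(\lambda/t,z)+\log|t|,&t\ne0,\\ \log|\lambda(z)|,&t=0.\end{cases}$$

**The extension.** We claim that $h_z(\lambda,t)$ is continuous in $(z,\lambda,t)$, with values in $[-\infty,\infty)$. Only points with $t=0$ need checking. Note that $|t|R(\lambda/t)\to0$ as $t\to0$, locally uniformly in $\lambda$. Near a point with $t=0$ and $\lambda(z)\ne0$, Lemma 2(c) therefore applies and gives
$$\big|h_z(\lambda,t)-\log|\lambda(z)|\big|\le\frac{2|t|\,\|\lambda\|}{|\lambda(z)|^2}\longrightarrow0.$$
On approaching a point with $t=0$ and $\lambda(z)=0$, Lemma 2(a) gives
$$h_z(\lambda,t)\le\log2+\log\max\big(|\lambda(z)|,\,|t|R(\lambda/t)\big)\longrightarrow-\infty.$$
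This proves the claim.

Each $h_z$ is psh off $\{t=0\}$, hence on $V\times\mathbb C$ by the removable singularity theorem. These functions are locally bounded above, uniformly in $z$, so
$$H=\int h_z\,d\mu(z)$$
is psh. It satisfies $H(\tau\lambda,\tau t)=H(\lambda,t)+\log|\tau|$. It is therefore the homogeneous potential of a positive closed current $\hat T_{\rm bif}$ of mass one on $\mathbb P^3$. Setting $t=1$ and using (1), we see that $\hat T_{\rm bif}$ extends $T_{\rm bif}$.

**The intersection.** By definition,
$$H(\lambda,0)=\int\log|\lambda(z)|\,d\mu(z).\tag{4}$$
The function $\lambda\mapsto\log|\lambda(z)|$ is $\log|c|$ composed with the shear $(a,b,c)\mapsto(a,b,az^2+bz+c)$. So it depends continuously on $z$ in $L^1_{\rm loc}(V)$, and (4) is locally integrable.

The product $\hat T_{\rm bif}\wedge[\mathbb P^2_\infty]$ is thus well defined: it is $dd^c$ of the potential restricted to $\mathbb P^2_\infty$. By (4) and the Poincaré–Lelong formula, it equals $\int[E_z]\,d\mu(z)$.

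Also, $\hat T_{\rm bif}$ has no mass on $\mathbb P^2_\infty$. Otherwise it would dominate a positive multiple of $[\mathbb P^2_\infty]$, by Siu's decomposition, and $H(\cdot,0)$ would be identically $-\infty$.

**The accumulation set.** By (2) and (3), $\mathrm{Bif}$ accumulates at no point of $\mathbb P^2_\infty\setminus E$.

Conversely, suppose that it does not accumulate at $[\lambda_0]\in\mathbb P^2_\infty$. Since $\hat T_{\rm bif}$ has no mass on $\mathbb P^2_\infty$, it vanishes near $[\lambda_0]$. So (4) is pluriharmonic near $\lambda_0$. By Lemma 1, so is $\log|\lambda(z)|$ for every $z\in J$. Hence $\lambda_0$ has no zero on $J$, that is, $[\lambda_0]\notin E$. ∎

## 5. Proof of Theorem B(2)

**The components of $\mathcal D$ are stable components.** Let $\Lambda$ be a stable component that meets $\mathcal D$. By (1) and Lemma 1, each $g(\cdot,z)$ is pluriharmonic on $\Lambda$. It is nonnegative and somewhere positive, so it is everywhere positive. Thus $\Lambda\subset\mathcal D$, and with (2) this proves the assertion.

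For $\lambda\in\mathcal D$ we have $G_\lambda\ge\min_Jg(\lambda,\cdot)>0$ on $\mathrm{PC}$, while $G_\lambda=0$ on $J_{f_\lambda}$. By (J3), $f_\lambda$ is vertically expanding, and hyperbolic if $p$ is.

**The invariant.** Let $U$ be a bounded Fatou component of $p$, so that $\partial U\subset J$. Let $N_U(h)$ be the number of zeros in $U$ of a polynomial $h(z)$. Rouché's theorem holds on $U$ without any regularity of $\partial U$: a strict inequality on $\partial U$ persists nearby, so one can pass to a large smoothly bounded subdomain.

Let $\lambda\in\mathcal D$. The relatively open sets $\{z\in J:|w_n(\lambda,z)|>R\}$ increase with $n$ and cover $J$. So there is an $m$ with $|w_m|>R$ on all of $J$, and the same $m$ works for nearby parameters. By Lemma 2(b) and Rouché's theorem, $N_U(w_{n+1})=2N_U(w_n)$ for $n\ge m$. Hence
$$s_\lambda(U):=\lim_{n\to\infty}2^{1-n}N_U\big(w_n(\lambda,\cdot)\big)=2^{1-m}N_U\big(w_m(\lambda,\cdot)\big).$$
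By Rouché's theorem again, the right side is locally constant in $\lambda$. So $s_\lambda$ is constant on each component of $\mathcal D$. On $W$ we can take $m=1$, which gives
$$s_\lambda(U)=N_U(\lambda)\qquad(\lambda\in W).\tag{5}$$

**The bijection.** If $\lambda\in W$, then the ray $\{r\lambda:r\ge1\}$ lies in $W$ and ends at $[\lambda]\notin E$. Together with (3), this shows that $\mathcal D'$ is the union of the components of $\mathcal D$ that meet $W$. By (5), $s_\lambda$ defines a map $\pi_0(\mathcal D')\to\mathcal S_p$.

For $s\in\mathcal S_p$, let $\Omega_s$ be the set of $\lambda\in V$ with no zero on $J$ and with $N_U(\lambda)=s(U)$ for all $U$. To prove that our map is bijective, it suffices to show that each $W\cap\Omega_s$ is nonempty and connected.

A nonzero $\lambda$ is determined, up to a factor in $\mathbb C^*$, by its two roots in $\mathbb P^1$, where $\infty$ is counted $2-\deg\lambda$ times. The function $s$ prescribes exactly the Fatou components $U_1,U_2\subset\mathbb P^1$ that contain these roots; roots not counted by $s$ lie in the basin of infinity. So $\Omega_s$ is a $\mathbb C^*$-bundle over a continuous image of $U_1\times U_2$. It is therefore nonempty and path connected.

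Multiplication by a large $r>0$ sends any given compact subset of $\Omega_s$ into $W\cap\Omega_s$. In particular, this set is nonempty. Given two of its points, join them by a path $\gamma$ in $\Omega_s$. For large $r$, the path $r\gamma$ and two radial segments join them in $W\cap\Omega_s$. ∎

## 6. Proof of Theorem B(1)

As in [AB], the aim is to keep the postcritical set away from holomorphically moving Julia points. We do this with Harnack's inequality. Its use to transport expansion through a stable family is a familiar device; compare [BD] for Hénon maps.

Assume that $f_{\lambda_0}$ is vertically expanding, with constants $\kappa,\rho$, and fix another parameter $\lambda_1$. Using a chain of relatively compact coordinate balls, we may assume that the parameter space $M$ is a ball and that the family is defined near $\overline M$. Then there is a constant $C$ with
$$\big|G_\lambda(z,w)-\log(1+|w|)\big|\le C\qquad(\lambda\in M,\ z\in J_{p_\lambda},\ w\in\mathbb C).\tag{6}$$
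Choose a ball $M'\Subset M$ containing $\lambda_0$ and $\lambda_1$.

**Step 1: the base.** Fix $\xi\in\mathbb C$ outside all the filled Julia sets of the $p_\lambda$. By Brolin's equidistribution of preimages [Br], the integral in (J1) is the bounded pointwise limit of the psh functions
$$d^{-n}\sum_{p_\lambda^n(z)=\xi}\Gamma(\lambda,z).$$
So both this integral and $L(p_\lambda)$ have nonnegative $dd^c$. Since $dd^cL=0$, both are pluriharmonic.

By (S), there is a holomorphic motion $z\mapsto x_z(\lambda)$ of $J_{p_{\lambda_0}}$, and all $p_\lambda$ are hyperbolic if $p_{\lambda_0}$ is. By (J3), it remains only to prove that $f_{\lambda_1}$ is vertically expanding.

The integral in (J1) equals $\int\Gamma(\lambda,x_z(\lambda))\,d\mu_{p_{\lambda_0}}(z)$. So Lemma 1 gives
$$\lambda\mapsto\Gamma(\lambda,x_z(\lambda))\ \text{ is pluriharmonic for every }z\in J_{p_{\lambda_0}}.\tag{7}$$

**Step 2: periodic fibres.** Let $z\in J_{p_{\lambda_0}}$ have period $m$, and put $z_j(\lambda)=p_\lambda^j(x_z(\lambda))$. We often omit $\lambda$ from the notation. The return map $P_\lambda=Q^m_{z_0}$ has Green function $G(z_0,\cdot)$ and Julia set $J_{z_0}$. Its critical points are the $d^j$ preimages under $Q^j_{z_0}$ of each critical point of $q_{z_j}$, for $0\le j<m$. Since $G\circ f=d\,G$,
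$$L(P_\lambda)=m\log d+\sum_{j=0}^{m-1}\Gamma(\lambda,z_j(\lambda)).$$
This is pluriharmonic by (7), and $P_{\lambda_0}$ is hyperbolic by vertical expansion. By (S), all $P_\lambda$ are hyperbolic, and each point of the Julia set of $P_{\lambda_1}$ lies on a holomorphic graph $y(\lambda)\in J_{P_\lambda}$, $\lambda\in M$.

Fix such a graph and an integer $n\ge1$, and put $y_n=Q^n_{z_0}(y)\in J_{z_n}$. For every $\lambda$, the point $y_n$ is a regular value of $Q^n_{z_0}$. Indeed, its preimages lie in $J_{P_\lambda}$, where the derivative of $P_\lambda^n=Q^{mn-n}_{z_n}\circ Q^n_{z_0}$ does not vanish.

*All constants below are independent of $z$, $y$ and $n$.*

**Step 3: distance to the critical values.** The critical values of $Q^n_{z_0}$ are the points $v_\zeta=Q^{n-j}_{z_j}(\zeta)$, where $0\le j<n$ and $q_{z_j}'(\zeta)=0$. Fix $j$ and sum over these $d-1$ points $\zeta$:
$$u(\lambda)=\sum_\zeta\Big[G(z_n,v_\zeta)-\log|y_n-v_\zeta|+2C\Big].$$
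Equivalently,
$$u(\lambda)=d^{\,n-j}\,\Gamma(\lambda,z_j)-\log\Big|\prod_\zeta(y_n-v_\zeta)\Big|+2C(d-1).$$
The product is symmetric in the $\zeta$, so it is holomorphic in $\lambda$. By Step 2 it has no zeros. Thus $u$ is pluriharmonic on $M$, by (7).

Since $G(z_n,y_n)=0$, (6) gives $1+|y_n|\le e^C$. Hence
$$|y_n-v_\zeta|\le(1+|y_n|)(1+|v_\zeta|)\le e^{2C+G(z_n,v_\zeta)},$$
and every bracket in $u$ is nonnegative.

At $\lambda_0$ we have $|y_n-v_\zeta|\ge\delta_0:=\operatorname{dist}(\mathrm{PC},J_{f_{\lambda_0}})$, which is positive by (J3). Since $1+|v_\zeta|\le e^C+|y_n-v_\zeta|$, (6) shows that every bracket at $\lambda_0$ is at most $3C+\log(1+e^C/\delta_0)$.

Harnack's inequality now gives $u\le B$ on $M'$, with $B$ also independent of $j$. So each bracket is at most $B$. As $G\ge0$, we conclude that
$$|y_n-v_\zeta|\ge\delta:=e^{-B}\qquad\text{on }M'.$$

**Step 4: expansion.** Let $\lambda\in M'$. By Step 3, $Q^n_{z_0}$ has an inverse branch $\psi$ on the disc $D(y_n,\delta)$ with $\psi(y_n)=y$. Since $G(z_0,\psi(w))=d^{-n}G(z_n,w)$, (6) gives $|\psi|\le K:=e^{2C}(e^C+\delta)$. Cauchy's estimate yields $|\psi'(y_n)|\le K/\delta$. Therefore
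$$\chi(\lambda)=\log\big|(Q^n_{\lambda,z_0(\lambda)})'(y(\lambda))\big|+\log(K/\delta)$$
is a nonnegative pluriharmonic function on $M'$. By Harnack's inequality there is a $\theta>0$, depending only on $M'$, $\lambda_0$ and $\lambda_1$, such that
$$\chi(\lambda_1)\ge\theta\chi(\lambda_0)\ge\theta\big(n\log\rho+\log(\kappa K/\delta)\big).$$
Thus there is a $\kappa'>0$ such that
$$|(Q^n_{\lambda_1,x})'(w)|\ge\kappa'\rho^{\theta n}$$
for all $n\ge1$, all periodic $x\in J_{p_{\lambda_1}}$ and all $w\in J_x$. These points $(x,w)$ include the repelling periodic points of $f_{\lambda_1}$. By (J2) and continuity, the inequality holds on all of $J_{f_{\lambda_1}}$. So $f_{\lambda_1}$ is vertically expanding. ∎
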